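\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\delta_\lambda}
\newcommand{\mDom}{[0,1]^{S\times S}}

\begin{document}

\title[Polynomial-Time Computation of Bisimilarity Distances]
{Polynomial-Time Computation of Bisimilarity Distances: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the bisimilarity distance of Bacci, Bacci, Larsen,
and Mardare on continuous-time Markov chains (CTMCs) can be computed, to any
precision, in polynomial time. The label metric is arbitrary, and both the
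discount factor and the precision are part of the input.

The distance solves an equation $d=\max\{g,F(d)\}$. We collect, one at a time,
the pairs of states at which the second term exceeds the first, and solve a
linear program of polynomial size after each addition. Monotonicity of $F$ is
enough to show that the last program yields a solution of the equation.

The original proof relies on a single linear program, which we show to be
incorrect on a three-state CTMC, so our argument also repairs that proof.
The same algorithm handles the undiscounted distance without deciding
bisimilarity first.
\end{abstract}

\maketitle

\section*{Introduction}

Continuous-time Markov chains (CTMCs) describe systems that wait in a state for
an exponentially distributed time and then jump to a random successor. Their
parameters are usually estimates, and an arbitrarily small error can destroy an
equivalence such as probabilistic bisimilarity~\cite{LS91}. For this reason
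Desharnais et al.~\cite{DGJP04} compared states by a \emph{distance}, which
van Breugel and Worrell~\cite{BW01} described as a fixed point. For
discrete-time chains, Chen, van Breugel, and Worrell~\cite{CBW12} computed it in
polynomial time, by running the ellipsoid method on a linear program with
exponentially many constraints.

Bacci, Bacci, Larsen, and Mardare~\cite{BBLM17} defined a distance $\dist$, with
discount factor $\lambda$, for CTMCs whose labels lie in a metric space. Their
main complexity result is that $\dist$ can be computed to any precision in
polynomial time \cite[Theorem~2.5 and Remark~2.6]{BBLM17}. They derive it from a
characterization of $\dist$ by a linear program of polynomial size
\cite[Theorem~2.3]{BBLM17}.

The difficulty is that $\dist$ is a \emph{maximum} of a static and a dynamic
term. For example, let $s$ and $t$ move to $u$ and $v$, respectively, let $u$
and $v$ loop forever, and let all rates agree. If the labels of $s,t$ are at
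distance $a$ and those of $u,v$ at distance $b$, then
$\dist(s,t)=\max\{a,\lambda b\}$. In general, which term is larger depends on the
distances that we are trying to compute. In~\cite{BBLM17} the maximum is encoded
by extra unknowns, and the program is analysed by comparison with a relaxation.
This encoding does not work: Example~\ref{ex:counter} refutes
\cite[Theorem~2.3]{BBLM17} as stated.

In this paper we prove the complexity theorem in full without encoding the
maximum. We start with the static term at every pair of states, and switch a
pair to the dynamic term when that becomes larger. After each switch the
previous solution is still feasible, so no switch is ever undone. When no switch
remains, we are at a fixed point. This is the whole argument
(Lemma~\ref{lem:main}), and it also gives a correct linear program
characterization of polynomial size. We use no result of~\cite{BBLM17}, and we do
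not need to know that $\dist$ is a pseudometric. Apart from Tarski's theorem,
which underlies the definition, we use only linear programming duality and the
fact that linear programs, logarithms, and exponentials can be evaluated in
polynomial time.

Both ingredients have precedents. Enlarging an index set and solving a subproblem
on it is the method of Chandrasekaran~\cite{Cha70} and Tamir~\cite{Tam74} for
complementarity problems. Closest to our setting, Auger, Coucheney, and
Strozecki~\cite[Section~2]{ACS14} proved that strategy iteration takes linearly
many steps on simple stochastic games in which the maximizer can only stop or
continue. Our loop is an instance of that idea. We do not construct a game, which
could have exponentially many moves, one for each vertex of each polytope of
couplings. Maximizing over post-fixed points comes from~\cite{CBW12}, and
dualizing the transportation problem to keep the program small comes
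from~\cite{BBLM17}. Related programs are given by Calo et al.~\cite{CJNSS24} for
distances defined by a sum instead of a maximum, and by Suilen and
P\'erez~\cite{SP26} for evaluating a policy in a robust Markov decision process.
Our contribution is to combine these ideas for $\dist$, with a direct proof.

Other approaches give less or need more theory. If $\lambda$ is a constant,
iterating the fixed point operator with rounding already approximates $\dist$ in
polynomial time. However, the number of iterations can be of order
$1/(1-\lambda)$, as on the chain of \cite[Example~2.2]{BBLM17}, and this can be
exponential in the length of $\lambda$. The polynomial bounds for robust policy
iteration in~\cite{SP26,ZY26} also fix the discount, while iteration over
couplings can take exponential time~\cite{TB16}. A recent preprint~\cite{RMDP26}
derives polynomial-time computability of the discounted metric on Markov decision
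processes from a general theorem on robust decision processes. No such theorem is
needed here.

\medskip\noindent\textit{Synopsis:}
Section~\ref{sec:ctmc} defines the distance. Section~\ref{sec:lp} proves the
linear program characterization and the complexity theorem. The next two sections
are not needed for that proof: Section~\ref{sec:undisc} extends it to
$\lambda=1$, and Section~\ref{sec:counter} gives the counterexample.
Section~\ref{sec:concl} concludes.

\section{Continuous-time Markov Chains and the Bisimilarity Distance}
\label{sec:ctmc}

We fix a set $L$ of labels with a metric $d_L\colon L\times L\to[0,1]$, and write
$\mathcal{D}(S)$ for the set of probability distributions on a finite set $S$.

\begin{defi}[CTMC]
A \emph{CTMC} $\M=(S,A,\tau,\rho,\ell)$ has a finite nonempty set $S$ of states,
absorbing states $A\subseteq S$, transition probabilities
$\tau\colon S\setminus A\to\mathcal{D}(S)$, exit rates
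$\rho\colon S\setminus A\to\mathbb{R}_{>0}$, and labels $\ell\colon S\to L$.
\end{defi}

Put $n=|S|$ and $N=(S\setminus A)\times(S\setminus A)$. We often denote a pair of
states by a single letter $x$. The order $\sqsubseteq$ and all operations on
functions are pointwise.

A \emph{coupling} of $\mu,\nu\in\mathcal{D}(S)$ is a distribution on $S\times S$
with marginals $\mu$ and $\nu$. Let $\Omega(\mu,\nu)$ be the set of these
couplings. For $d\in\mDom$, the \emph{Kantorovich distance} is
\begin{align}
\K_d(\mu,\nu)
 &=\textstyle\min\big\{\sum_{u,v} d(u,v)\,\omega(u,v)
    \mid \omega\in\Omega(\mu,\nu)\big\} \label{eq:primal}\\
 &=\textstyle\max\big\{\sum_{u}(\mu(u)p_u+\nu(u)q_u)
    \mid p_u+q_v\le d(u,v)\text{ for all }u,v\in S\big\}. \label{eq:dual}
\end{align}
The first line is the definition, a feasible and bounded linear program. The
second, in which $p,q\in\mathbb{R}^S$, is its dual \cite[Chapter~7]{Sch86}. The
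equality holds for every $d$, whether or not it is a pseudometric.

For $(s,t)\in N$, let $\E(s,t)\in[0,1]$ be the total variation distance between
the exponential distributions with rates $\rho(s)$ and $\rho(t)$, that is, the
largest difference between the probabilities that they give to a Borel set.

\begin{defi}[Bisimilarity distance \cite{BBLM17}]\label{def:dist}
For $\lambda\in(0,1]$ and $d\in\mDom$, let
\begin{align*}
g(s,t)&=\begin{cases}
 1&\text{if exactly one of $s,t$ is in $A$,}\\
 d_L(\ell(s),\ell(t))&\text{otherwise,}\end{cases}\\
F(d)(s,t)&=\begin{cases}
 \lambda\big(\E(s,t)+(1-\E(s,t))\,\K_d(\tau(s),\tau(t))\big)
   &\text{if $(s,t)\in N$,}\\
 0&\text{otherwise.}\end{cases}
\end{align*}
The \emph{bisimilarity distance} $\dist$ is the least fixed point of the operator
$\Delta_\lambda(d)=\max\{g,F(d)\}$ on $\mDom$.
\end{defi}

This is the operator of~\cite{BBLM17}, where $\lambda<1$, with its three cases
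merged. The definition makes sense for any function $\E\colon N\to[0,1]$. The
particular choice above will matter only in Theorem~\ref{th:complexity}.

Couplings have total mass $1$. Hence, by \eqref{eq:primal}, for $d,d'\in\mDom$
and a constant $c\ge0$,
\begin{equation}\label{eq:shift}
 d\sqsubseteq d'+c \quad\Longrightarrow\quad F(d)\sqsubseteq F(d')+\lambda c ,
\end{equation}
and the same follows for $\Delta_\lambda$. Taking $c=0$ shows that $F$ and
$\Delta_\lambda$ are monotone. So, by Tarski's theorem, $\dist$ exists and lies
below every $d$ with $\Delta_\lambda(d)\sqsubseteq d$. If $d$ and $d'$ are fixed
points, taking $c=\max_x|d(x)-d'(x)|$ gives $c\le\lambda c$. Thus, for
$\lambda<1$, \emph{$\dist$ is the only fixed point of $\Delta_\lambda$}.

\section{Linear Programs and Complexity}\label{sec:lp}

We first compute $\dist$ exactly from the numbers $\E(s,t)$. Then we deal with
the fact that these numbers may be irrational.

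\subsection{Characterization by Linear Programs}

For $X\subseteq N$, call $d\in\mDom$ \emph{$X$-feasible} if
\begin{equation}\label{eq:feas}
 g(x)\le d(x)\le F(d)(x)\quad\text{for }x\in X,
 \qquad\qquad d(x)=g(x)\quad\text{for }x\notin X .
\end{equation}
By \eqref{eq:dual}, and since $\lambda(1-\E(s,t))\ge0$, these are exactly the
$d$-components of the feasible solutions of the following linear program, which
we call $P(X)$:
\begin{align*}
\max_{d,p,q}\quad &\textstyle\sum_{s,t\in S} d_{s,t}\\
 &d_{s,t}=g(s,t) && (s,t)\notin X\\
 &g(s,t)\le d_{s,t}\le 1 && (s,t)\in X\\
 &d_{s,t}\le\lambda\Big(\E(s,t)+(1-\E(s,t))
   \textstyle\sum_{u}\big(\tau(s)(u)\,p^{s,t}_u+\tau(t)(u)\,q^{s,t}_u\big)\Big)
   && (s,t)\in X\\
 &p^{s,t}_u+q^{s,t}_v\le d_{u,v} && (s,t)\in X,\ u,v\in S.
\end{align*}
It has at most $n^4+3n^2$ constraints and $2n^3+n^2$ unknowns. By an
\emph{optimum} of $P(X)$ we mean the $d$-component of an optimal solution. The
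following algorithm finds a suitable set $X$.

\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\textbf{Algorithm 1.}\\[0.5ex]
$X\gets\emptyset$;\quad $d\gets g$\\
\textbf{while} there is a pair $x\notin X$ with $F(d)(x)>g(x)$ \textbf{do}\\
\hspace*{2em}$X\gets X\cup\{x\}$;\quad $d\gets$ an optimum of $P(X)$\\
\textbf{return} $X$ and $d$
\end{minipage}}
\end{center}
Since $F(d)$ vanishes outside $N$, only pairs in $N$ are ever added to $X$.

\begin{lem}\label{lem:main}
For every $\lambda\in(0,1]$, Algorithm~1 is well defined, and after at most $n^2$
iterations it returns a fixed point $d$ of $\Delta_\lambda$.
\end{lem}
\begin{proof}
Whenever the loop condition is tested, $d$ is an optimum of $P(X)$. At the start
this holds because $g$ is the only $\emptyset$-feasible function. When $x$ is
added we have $d(x)=g(x)<F(d)(x)$, so $d$ is also $(X\cup\{x\})$-feasible. The new
program is therefore feasible, and its objective is at most $n^2$, so it has an
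optimum. As $X$ grows in each iteration, there are at most $n^2$ iterations.

Consider the returned $X$ and $d$. For $x\notin X$ we have
$d(x)=g(x)\ge F(d)(x)$, because the loop has stopped. For $x\in X$ we have
$g(x)\le d(x)\le F(d)(x)$. If the last inequality were strict, we could raise the
single value $d(x)$ to $F(d)(x)$. This would increase the objective and, since
$F$ is monotone, preserve \eqref{eq:feas}. So $d(x)=F(d)(x)\ge g(x)$. In both
cases $d(x)=\max\{g(x),F(d)(x)\}$.
\end{proof}

\begin{thm}[Linear program characterization]\label{th:lp}
Let $\lambda\in(0,1)$, and let $X$ and $d$ be returned by Algorithm~1. Then
$d=\dist$, and this is the only optimum of $P(X)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:main}, $d$ is a fixed point, so $d=\dist$. If $d'\ne d$ were
another optimum, then $\max\{d,d'\}$ would be $X$-feasible, by monotonicity of
$F$, and would have a larger objective value.
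\end{proof}

\begin{rem}[Discrete labels]\label{rem:discrete}
If $\lambda<1$ and $d_L$ takes only the values $0$ and $1$, no search is needed.
Take $X=\{x\in N\mid g(x)=0\}$. Then $g$ is $X$-feasible, and $F(d)(x)\le g(x)$
for all $d$ and all $x\notin X$. So the second paragraph of the proof of
Lemma~\ref{lem:main} applies to every optimum of $P(X)$, which therefore equals
$\dist$.
\end{rem}

\subsection{Polynomial-Time Computation}

As observed in \cite[Remark~2.6]{BBLM17}, $\E$ and hence $\dist$ can be
irrational on rational input, so that computing $\dist$ must mean approximating
it. The next lemma shows that a relative error in $\E$ is not amplified.

\begin{lem}\label{lem:perturb}
Let $\lambda\in(0,1]$ and $\varepsilon>0$, and let $\E'\colon N\to[0,1]$ satisfy
$\E'\sqsubseteq\E\sqsubseteq(1+\varepsilon)\E'$. Define $F'$, $\Delta'_\lambda$,
and $\dist'$ with $\E'$ in place of $\E$. Then
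$\dist'\sqsubseteq\dist\sqsubseteq(1+\varepsilon)\dist'$.
\end{lem}
\begin{proof}
For $k\in[0,1]$, the value $a+(1-a)k$ is nondecreasing in $a$. Hence
$\Delta'_\lambda(\dist)\sqsubseteq\dist$, and so $\dist'\sqsubseteq\dist$.
Now let $d=\min\{1,(1+\varepsilon)\dist'\}$. From
$\E\sqsubseteq(1+\varepsilon)\E'$, $1-\E\sqsubseteq1-\E'$, and
$\K_d\sqsubseteq(1+\varepsilon)\K_{\dist'}$ we get
\[
 F(d)\sqsubseteq(1+\varepsilon)F'(\dist')\sqsubseteq(1+\varepsilon)\dist' .
\]
Also $F(d)\sqsubseteq1$ and $g\sqsubseteq\dist'\sqsubseteq d$. Thus
$\Delta_\lambda(d)\sqsubseteq d$, and so $\dist\sqsubseteq d$.
\end{proof}

We can now prove the main theorem. The input consists of $\M$, the distances
between its labels, $\lambda$, and $\varepsilon$. All numbers in it are rational
and written in binary.

\begin{thm}[Complexity]\label{th:complexity}
Given $\M$ and $\lambda,\varepsilon\in(0,1)$, one can compute, in time polynomial
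in the length of the input, a rational $d\in\mDom$ with
$d\sqsubseteq\dist\sqsubseteq(1+\varepsilon)d$. In particular,
$|\dist(s,t)-d(s,t)|\le\varepsilon$ for all $s,t\in S$. If $\E$ is rational and
given with the input, then $\dist$ is rational and can be computed exactly in
polynomial time.
\end{thm}
\begin{proof}
Suppose first that $\E$ is rational and given. By Khachiyan's theorem
\cite[Chapter~13]{Sch86}, a rational optimal solution of a feasible and bounded
rational linear program can be found in polynomial time. The program $P(X)$
depends on earlier iterations only through the set $X$. So its length, and the
length of the optimum $d$ that we find, are bounded by a fixed polynomial in the
length of the input. Testing the loop condition requires at most $n^2$ programs
of the form \eqref{eq:primal}. Hence Algorithm~1 runs in polynomial time, and by
Theorem~\ref{th:lp} it returns $\dist$.

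In general, it suffices to apply this to a rational $\E'$ as in
Lemma~\ref{lem:perturb}. If $\rho(s)=\rho(t)$, put $\E'(s,t)=0$. Otherwise, call
the two rates $r>r'$ and put $\alpha=r'/r$. The two densities cross only at time
$T=\ln(1/\alpha)/(r-r')$, so
\[
 \E(s,t)=e^{-r'T}-e^{-rT}=(1-\alpha)\,e^{-h},
 \qquad\text{where}\quad h=\frac{\alpha\ln(1/\alpha)}{1-\alpha}.
\]
Since $\ln(1/\alpha)\le1/\alpha-1$, we have $h\in[0,1]$ and $e^{-h}>1/3$.
Logarithms of positive rationals, and exponentials of rationals in $[-1,0]$, can
be computed to within $2^{-k}$ in time polynomial in $k$ and the length of the
argument (see, e.g., \cite{Bre76}). So in polynomial time we can find a rational
$z$ with $z\le e^{-h}\le z+\varepsilon/6$.\footnote{Compute $\ln(1/\alpha)$ to
within $(1-\alpha)\varepsilon/24$. This gives a rational $\tilde h$, which we
truncate to $[0,1]$, within $\varepsilon/24$ of $h$. Compute $e^{-\tilde h}$ to
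within $\varepsilon/24$, and subtract $\varepsilon/12$.}
Then $z\ge1/6$, so $e^{-h}\le(1+\varepsilon)z$, and we put
$\E'(s,t)=(1-\alpha)z$.
\end{proof}

\section{The Undiscounted Distance}\label{sec:undisc}

For $\lambda=1$ there may be many fixed points. Chen et al.~\cite{CBW12} restore
uniqueness by first deciding bisimilarity, and \cite[Remark~2.4]{BBLM17} points
out that this may fail for a general label metric. Algorithm~1 needs no change,
because it adds a pair only when an inequality is strict. That strategy iteration
from below reaches the least fixed point is known in a general
setting~\cite{BEKP23}. Since our programs maximize, we give a direct argument,
using the familiar device of mixing a subsolution with a strict one.

\begin{thm}\label{th:undisc}
Theorems~\ref{th:lp} and~\ref{th:complexity} also hold for $\lambda=1$.
\end{thm}
\begin{proof}
The assumption $\lambda<1$ was used only to identify the returned fixed point $d$
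with the least one. So it suffices to show that $d\sqsubseteq\delta_1$.

Call $w$ \emph{$X$-strict} if it is $X$-feasible and $w(x)<F(w)(x)$ for all
$x\in X$. Every such $w$ lies below $\delta_1$. Otherwise
$c=\max_x(w(x)-\delta_1(x))$ is positive. Since $g\sqsubseteq\delta_1$, this
maximum is attained at some $x\in X$, and \eqref{eq:shift} gives the
contradiction
\[
 w(x)<F(w)(x)\le F(\delta_1)(x)+c\le\delta_1(x)+c=w(x).
\]

Each coordinate of $F$ is concave by \eqref{eq:primal} and continuous by
\eqref{eq:shift}. By concavity, if $d$ is $X$-feasible and $w$ is $X$-strict,
then $w_\theta=(1-\theta)d+\theta w$ is $X$-strict for every $\theta\in(0,1]$.

It follows by induction that an $X$-strict function exists throughout the run.
At the start, $g$ is $\emptyset$-strict. When $x$ is about to be added, we have
$w_\theta(x)=g(x)<F(d)(x)$ for the current $d$. By continuity, $w_\theta$ is then
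$(X\cup\{x\})$-strict for small $\theta>0$.

For the returned $X$ and $d$ we therefore have $w_\theta\sqsubseteq\delta_1$ for
all $\theta\in(0,1]$. Letting $\theta\to0$ gives $d\sqsubseteq\delta_1$.
\end{proof}

With no absorbing states, equal rates, and the discrete label metric, we have
$\E=0$, and $\dist$ is the distance on discrete-time Markov chains. So we also
recover the theorem of~\cite{CBW12} that this distance, discounted or not, can be
computed exactly in polynomial time.

\section{The Linear Program of Bacci et al.}\label{sec:counter}

We now explain why Theorem~\ref{th:lp} replaces, rather than reproves,
\cite[Theorem~2.3]{BBLM17}. That statement says that $d=\dist$ in every optimal
solution of the following program $D$, where $f_{s,t}$ abbreviates
$\lambda(\E(s,t)+(1-\E(s,t))k_{s,t})$:
\begin{align*}
\max_{d,y,k,m}\quad&\textstyle\sum_{(s,t)\in N}(k_{s,t}+m_{s,t})\\
 &d_{s,t}=g(s,t) &&(s,t)\notin N\\
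 &d_{s,t}=g(s,t)+f_{s,t}-m_{s,t},\quad m_{s,t}\le g(s,t),\quad
   m_{s,t}\le f_{s,t} &&(s,t)\in N\\
 &k_{s,t}=\textstyle\sum_u(\tau(s)(u)-\tau(t)(u))\,y^{s,t}_u &&(s,t)\in N\\
 &y^{s,t}_u-y^{s,t}_v\le d_{u,v} &&(s,t)\in N,\ u,v\in S.
\end{align*}

\begin{exa}\label{ex:counter}
Let $S=\{a,b,c\}$, $A=\{c\}$, and $\lambda=\frac34$. Let $a$ and $b$ each loop
with probability $1$ and rate $1$, and let their labels be at distance $\frac12$.
Then $\dist(a,b)=\max\{\frac12,\frac34\dist(a,b)\}$, so $\dist(a,b)=\frac12$.

In a feasible solution of $D$, the pairs $(a,a)$ and $(b,b)$ have $k=0$ and
$m\le0$. For $(a,b)$ we have
\[
 k_{a,b}=y^{a,b}_a-y^{a,b}_b\le d_{a,b}=\tfrac12+\tfrac34k_{a,b}-m_{a,b}
 \qquad\text{and}\qquad k_{a,b}\le d_{a,c}+d_{c,b}=2 .
\]
Hence $k_{a,b}+m_{a,b}\le\frac12+\frac34k_{a,b}\le2$, and likewise for $(b,a)$.
So the objective is at most $4$, and the value $4$ forces
$d_{a,b}\ge k_{a,b}=2$. This value is attained by
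\[
 m=0,\qquad d_{a,b}=d_{b,a}=k_{a,b}=k_{b,a}=2,\qquad
 y^{a,b}=(2,0,1),\qquad y^{b,a}=(0,2,1),
\]
where coordinates are in the order $a,b,c$ and all unknowns belonging to $(a,a)$
and $(b,b)$ are zero. Thus $D$ has optimal solutions, and none of them has
$d_{a,b}=\dist(a,b)$.

Adding the constraints $d_{s,t}\le1$ does not help. The same inequalities then
bound the objective by $\frac52$, with equality only if $d_{a,b}=1$. This bound
is attained by halving $d_{a,b}$, $d_{b,a}$, $k$, and $y$ above, and setting
$m_{a,b}=m_{b,a}=\frac14$.
\end{exa}

The proof in~\cite{BBLM17} optimizes $k$ and $m$ with $d$ held fixed. In $D$
itself, it can pay to lower $m$, because this raises $d$ and so relaxes the
constraints on $y$.

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that at most $|S|^2$ linear programs $P(X)$, each of polynomial
size, suffice to compute the bisimilarity distance on a CTMC. This proves the
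complexity theorem of~\cite{BBLM17} for every label metric, and extends it to
relative error and to the undiscounted case.

The distance is the unique optimum of one of these programs. For discrete labels
and $\lambda<1$, that program can be read off from the chain
(Remark~\ref{rem:discrete}). In general it is found in polynomial time by
Algorithm~1, once $\E$ is rational. We have not given a single program that can
be read off from the chain for every label metric, as $D$ was meant to be, and we
leave open whether a comparably simple one exists.

\end{document}
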